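\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\convd}{\xrightarrow{d}}
\newcommand{\convp}{\xrightarrow{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Gibbs partitions with arbitrary component-count weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gibbs partitions; Composition schemes; Poisson--Dirichlet distribution; Local limit theorems}

\begin{document}

\begin{abstract}
We study Gibbs partitions whose component weights vary regularly with index $-1$. Bosio, Kuba and Stufler found a Gamma limit for the number of components and a giant component, for summable component weights and a family of critical component-count weights. We drop summability and allow arbitrary component-count weights. The rescaled component sizes converge if and only if the partition function varies regularly or rapidly, and the limit is then Poisson--Dirichlet with a deterministic parameter in $[0,\infty]$. We obtain necessary and sufficient conditions on the weights for a giant component and for the Gamma limit. The main tool is a local limit theorem for convolution powers that extends the one of Alexander and Berger from the one-big-jump range to linearly many summands.
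\end{abstract}

\maketitle

\section{Introduction and main results}

Permutations split into cycles, forests into trees, and lattice bridges into excursions. For a large random structure of this kind one asks how many pieces there are and how they share the total size. Gibbs partitions~\cite{Pitman}, called composition schemes in analytic combinatorics~\cite{FS}, treat these questions in a single model, with one weight sequence for the sizes of the pieces and one for their number.

The answers depend on the index of regular variation of the component weights. Stufler~\cite{St} describes dense, dilute and convergent phases, and Baeriswyl and Stufler~\cite{BS} treat the index $-2$. The index $-1$, which governs the returns of planar random walks, was studied by Bosio, Kuba and Stufler~\cite{BKS}. They assume that the component weights are summable and that the component-count weights are critical and regularly varying, with an exponent in a half-line. They prove a Gamma limit for the number of components, the existence of a giant component and, under a further regularity assumption, a point process limit for the other components. For component-count weights $1/k!$ the index $-1$ also contains the logarithmic assemblies, whose limit is Poisson--Dirichlet~\cite{ABT}.

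Here we keep only the assumption that the index is $-1$. We determine all possible limits of the rescaled component sizes, and exactly when each occurs. As an application we find a phase transition for lattice paths in the cube that are rewarded for returning to the diagonal.

\subsection{The Gibbs partition model}

Let $(w_j)_{j\ge0}$ and $(v_k)_{k\ge1}$ be nonnegative sequences with generating series $W(z)$ and $V(z)$. Put
\[
w_n^{(k)}=[z^n]W(z)^k,\qquad u_n=\sum_{k\ge1}v_kw_n^{(k)}.
\]
The \emph{weight} of a tuple $(n_1,\dots,n_k)\in\mathbb N_0^k$ is $w_{n_1}\cdots w_{n_k}$. The Gibbs partition $(K_1,\dots,K_{N_n})$ equals a given tuple with sum $n$ with probability $v_kw_{n_1}\cdots w_{n_k}/u_n$. Its conditional law given $N_n=k$ is the balls in boxes model $\PP_n^{(k)}$, which does not depend on $(v_k)$. We write $K_{(1)}\ge K_{(2)}\ge\dots$ for the ranked sizes, padded with zeros, and set
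\[
\mathbf K_n=(K_{(1)}/n,K_{(2)}/n,\dots)\in[0,1]^{\mathbb N}.
\]

\medskip
\noindent\textbf{Standing assumptions.} We assume that $w_n\sim L_w(n)n^{-1}\rho^{-n}$ for a slowly varying function $L_w$ and some $\rho>0$. Replacing $w_n$ by $w_n\rho^n$ does not change the model, so we normalise to
\begin{equation}\label{eq:w}
w_n\sim L_w(n)n^{-1}.
\end{equation}
The value $W(1)$ may be infinite. Of $(v_k)$ we ask only that the model exists: the sequence is not identically zero and all $u_n$ are finite. Finiteness is automatic if $w_0=0$. By~\eqref{eq:w}, $u_n>0$ for large $n$.

With Euler's constant $\gamma$, we define
\[
W_n=\sum_{j\le n}w_j,\qquad \ell_n=\frac{nw_n}{W_n},\qquad g(\theta)=\frac{e^{-\gamma\theta}}{\Gamma(1+\theta)}\quad(\theta\ge0).
\]
The sequence $\ell_n$ varies slowly and tends to zero. The function $g$ decreases strictly from $1$ to $0$.

\subsection{Main results}

For $0<\theta<\infty$, the Poisson--Dirichlet law $\PD(\theta)$ is the law of the decreasing rearrangement of $B_1,(1-B_1)B_2,\dots$, where the $B_i$ are independent with $\PP(B_i>x)=(1-x)^\theta$. We let $\PD(0)$ and $\PD(\infty)$ be the point masses at $(1,0,0,\dots)$ and $(0,0,\dots)$, and put $t^\infty=0$ for $0<t<1$.

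\begin{theorem}\label{te:class}
The sequence $\mathbf K_n$ converges in distribution if and only if the following equivalent conditions hold for some constant $\theta\in[0,\infty]$.
\begin{enumerate}
\item[(a)] $\mathbf K_n\convd\PD(\theta)$.
\item[(b)] $\ell_nN_n\convp\theta$.
\item[(c)] $u_m/u_n\to t^{\theta-1}$ whenever $m/n\to t\in\,]0,1[$.
\end{enumerate}
For $\theta<\infty$ they are also equivalent to
\begin{enumerate}
\item[(d)] the sequence $V'(W_n)$ is finite and varies regularly with index $\theta$,
\end{enumerate}
and they imply $u_n\sim g(\theta)\,w_nV'(W_n)$.
\end{theorem}

For $\theta<\infty$, condition (c) says that $u_n$ varies regularly with index $\theta-1$. Assumption~\eqref{eq:w} cannot be weakened in this theorem: for $V(z)=z$, (a) holds with $\theta=0$ and (c) is~\eqref{eq:w} itself.

We turn to the number of components. If $V'(W_n)<\infty$, define $N_n^*$ by
\[
\PP(N_n^*=k)=kv_kW_n^{k-1}/V'(W_n).
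\]

\begin{theorem}\label{te:num}
Let $\theta<\infty$. Condition (d) holds if and only if all $V'(W_n)$ are finite and $\ell_nN_n^*\convp\theta$. In this case $\dTV(N_n,N_n^*)\to0$ and, uniformly for all $k\ge1$,
\[
\PP(N_n=k)=\Big(\frac{g(k\ell_n)}{g(\theta)}+o(1)\Big)\PP(N_n^*=k).
\]
\end{theorem}

For summable component weights this gives a criterion for the Gamma limit. Let
\[
r_n=1-\frac{W_n}{W(1)},\qquad \bar v_k=v_kW(1)^k,\qquad H(x)=\sum_{k\le x}k\bar v_k .
\]
We let $Z_\beta$ be $\mathrm{Gamma}(\beta,1)$-distributed, with $Z_0=0$.

\begin{theorem}\label{te:gamma}
Suppose that $W(1)<\infty$. Then $r_nN_n$ converges in distribution to a finite random variable if and only if $H$ varies regularly. If $H$ has index $\beta\ge0$, then (a)--(d) hold with $\theta=0$, and:
\begin{enumerate}
\item $r_nN_n\convd Z_\beta$, and $\EE[e^{sr_nN_n}]\to(1-s)^{-\beta}$ for all $s<1$.
\item Uniformly for $k=o(1/\ell_n)$ with $v_k>0$,
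\[
\PP(N_n=k)\sim\frac{k\bar v_k(1-r_n)^k}{\Gamma(1+\beta)H(1/r_n)}.
\]
\item If $\beta=0$ and $H(\infty)=\infty$, then $H(N_n)/H(1/r_n)$ converges in distribution to the uniform law on $[0,1]$. If $H(\infty)<\infty$, then $\PP(N_n=k)\to k\bar v_k/H(\infty)$ for each $k$.
\end{enumerate}
\end{theorem}

Theorem~1.1 of~\cite{BKS} is the case $\bar v_k\sim L_v(k)k^{\alpha-1}$ with $L_v$ slowly varying and $\alpha>-1$. Theorem~\ref{te:gamma} covers every real $\alpha$, with $\beta=\max(\alpha+1,0)$, as well as irregular weights, and it has a converse. Bounded $H$ leads to the behaviour known from the convergent case~\cite{BG,St}. A uniform limit as in (3) occurs for the index $-2$ in~\cite{BS}.

Next we characterise condensation. As in~\cite{BKS}, let $\tau$ remove the first maximal coordinate of a tuple. Let $\tilde X_1,\tilde X_2,\dots$ be independent of each other and of $N_n$, with $\PP(\tilde X_i=j)=w_j/W_n$ for $0\le j\le n$.

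\begin{theorem}\label{te:cond}
The following are equivalent.
\begin{enumerate}
\item $K_{(1)}/n\convp1$.
\item $V'(W_n)$ is finite and varies slowly.
\item $V'(W_n)$ is finite and $u_n\sim w_nV'(W_n)$.
\item $\dTV\big(\tau(K_1,\dots,K_{N_n}),(\tilde X_1,\dots,\tilde X_{N_n-1})\big)\to0$.
\end{enumerate}
\end{theorem}

These results rest on a local limit theorem. For $\lambda>0$ put $\phi(\lambda)=W(e^{-\lambda})$. Under $\PP_\lambda$, let $X,X_1,X_2,\dots$ be independent with law $p_j=w_je^{-\lambda j}/\phi(\lambda)$, mean $\mu=\mu(\lambda)$ and variance $\sigma^2=\sigma^2(\lambda)$, and let $S_k=X_1+\dots+X_k$. The mean decreases from $\infty$ to $a=\min\{j:w_j>0\}$. Hence for $n>ak$ there are unique $\lambda,\eta>0$ with
\begin{equation}\label{eq:saddle}
k\mu(\lambda)+1/\lambda=n,\qquad \eta=\lambda n-1=k\lambda\mu(\lambda).
\end{equation}

\begin{theorem}\label{te:llt}
We have
\begin{equation}\label{eq:llt1}
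\sup_{k\ge1}\Big|\frac{w_n^{(k)}}{kw_nW_n^{k-1}}-g(k\ell_n)\Big|\to0.
\end{equation}
Moreover, for each $\epsilon>0$, uniformly for $1\le k\le n/(a+\epsilon)$,
\begin{equation}\label{eq:llt2}
w_n^{(k)}\sim\frac{\phi(\lambda)^k}{\sigma\sqrt k}\,\frac{\sqrt\eta\,(1+\eta)^{\eta-1}}{\Gamma(\eta)},
\end{equation}
with $\lambda,\eta$ as in~\eqref{eq:saddle}. If $w_{a+1}>0$, then~\eqref{eq:llt2} holds uniformly in $k\ge1$ as $n-ak\to\infty$.
\end{theorem}

For summable weights, Alexander and Berger~\cite[Thm.~1.1]{AB} proved that the ratio in~\eqref{eq:llt1} is bounded and that it tends to $1$ when $k\ell_n\to0$, extending work of Nagaev~\cite{Nagaev}. For larger $k$ they estimate cumulative probabilities. For $w_n=1/n$, formulas of the type~\eqref{eq:llt1} and~\eqref{eq:llt2} are classical, as asymptotics of Stirling numbers~\cite{MW,Hwang}. For $w_n\sim c/n$, related Dickman limits and local bounds are given in~\cite{ABT,CSZ}. We take from~\cite{ABT} the idea of turning a weak limit into a local one by size-biasing.

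Finally, we describe the extremal components on both sides of the Poisson--Dirichlet range.

\begin{theorem}\label{te:ext}
Let $k=k(n)\to\infty$ with $k=o(n)$, and consider the law $\PP_n^{(k)}$.
\begin{enumerate}
\item If $k\ell_n\to0$, then the points $k(1-W_{K_{(i)}}/W_n)$, $2\le i\le k$, converge to a unit rate Poisson process on $[0,\infty[$.
\item If $k\ell_n\to\infty$, take $\lambda,\eta$ from~\eqref{eq:saddle} and let $b_n$ be the least integer with $k\PP_\lambda(X>b_n)\le1$. Then $b_n\sim n\log(\eta)/\eta$, and the points $\lambda(K_i-b_n)$ converge to a Poisson process on $]-\infty,\infty]$ with intensity $e^{-y}\,\mathrm dy$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:cox}
If $W(1)<\infty$ and $H$ varies regularly with index $\beta>0$, then the points $r_{K_{(i)}}/r_n$, $2\le i\le N_n$, converge to a Cox process on $[1,\infty[$ directed by $Z_\beta\,\mathrm dy$.
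\end{corollary}

Thus on this scale the point process limit~\cite[Thm.~1.4]{BKS} needs no regularity assumption. If $r_{\lfloor n^t\rfloor}/r_n\to t^{-\delta}$ with $\delta>0$, the substitution $y=t^{-\delta}$ gives the form stated there.

\subsection*{Plan of the paper}
Subsection~\ref{sec:rv} collects facts on regular variation, and Subsection~\ref{sec:llt} proves Theorem~\ref{te:llt}. Subsection~\ref{sec:bb} treats the balls in boxes model. Theorems~\ref{te:class}, \ref{te:num} and~\ref{te:gamma} follow in Subsection~\ref{sec:mix}, and the remaining results in Subsection~\ref{sec:ext}. Section~\ref{sec:app} contains applications.

\subsection*{Notation}
Unspecified limits refer to $n\to\infty$. The positive constants $c,C$ may change from line to line. Sequence spaces carry the product topology and point processes the vague topology. Statements about sequences $k=k(n)$ also hold along subsequences, and we obtain uniformity in $k$ by passing to subsequences. We set $w^{(0)}_m=\one_{m=0}$.

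\section{Proofs of our main results}

\subsection{Regular variation}\label{sec:rv}

For real $x\ge1$ put $L(x)=\lfloor x\rfloor w_{\lfloor x\rfloor}$ and $W_x=W_{\lfloor x\rfloor}$. Then $L$ varies slowly. The Potter bounds~\cite[Thm.~1.5.6]{BGT} give, for fixed $\delta>0$ and large $x$,
\begin{equation}\label{eq:potter}
w_j\le C\Big(\frac xj\Big)^2\frac{L(x)}x\quad(1\le j\le x),\qquad w_j\le C_\delta\frac{L(x)}x\quad(j\ge\delta x).
\end{equation}
Together with the uniform convergence theorem, they also allow us to replace Riemann sums by integrals. As $x\to\infty$, locally uniformly in $s>0$,
\begin{gather}
W_{sx}=W_x+L(x)(\log s+o(1)),\qquad \phi(s/x)=W_x-L(x)(\gamma+\log s+o(1)),\label{eq:haan}\\
\sum_{1\le j\le x}L(j)\sim xL(x),\qquad \sum_jj^qw_je^{-j/x}\sim\Gamma(q)x^qL(x)\quad(q=1,2,3).\label{eq:kar}
\end{gather}
The second formula in~\eqref{eq:haan} uses $\int_0^\infty(e^{-sy}-\one_{y\le1})y^{-1}\,\mathrm dy=-\gamma-\log s$.

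Taking $s$ small in the first formula shows $L(x)=o(W_x)$. Hence $W_n$ and $\ell_n$ vary slowly, $\ell_n\to0$, and $\phi(1/x)\sim W_x$. If $W(1)<\infty$, taking $s$ large shows that $\ell_n=o(r_n)$ and that $r_n$ varies slowly. Also, if $m/n\to t\in\,]0,1[$, then
\begin{equation}\label{eq:power}
(W_m/W_n)^{k-1}=t^{k\ell_n}+o(1)\quad\text{uniformly in }k\ge1.
\end{equation}

Tilting gives
\begin{equation}\label{eq:tilt}
w_m^{(k)}=\phi(\lambda)^ke^{\lambda m}\,\PP_\lambda(S_k=m).
\end{equation}
If $\lambda=1/x\to0$ and $\ell=L(x)/\phi(\lambda)$, then $\ell\to0$ and~\eqref{eq:kar} yields
\begin{equation}\label{eq:mom}
\mu\sim\ell x,\qquad\sigma^2\sim\ell x^2,\qquad\EE_\lambda|X-\mu|^3=O(\ell x^3).
\end{equation}

We use two standard theorems on Laplace transforms. First, if the Laplace transforms of measures on $[0,\infty[$ converge on $]0,\infty[$ to that of a measure $\nu$, then their distribution functions converge at the continuity points of $\nu$~\cite[XIII.1]{Feller}. Second, by Karamata's theorem~\cite[Thm.~1.7.1]{BGT}, the distribution function $F$ of such a measure varies regularly with index $\beta\ge0$ if and only if its transform $\hat F$ is finite and varies regularly at $0$ with index $-\beta$. In that case $\hat F(1/x)\sim\Gamma(1+\beta)F(x)$.

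\subsection{The local limit theorem}\label{sec:llt}

We first bound the weight of tuples without a large entry.

\begin{lemma}\label{le:small}
For large $x$, all $k\ge1$ and all $m\ge x$, the $k$-tuples with sum $m$ and maximum at most $x/4$ have total weight at most $Ck\frac{L(x)}xW_{x/2}^{k-1}$.
\end{lemma}

\begin{proof}
Since $1/4<\log2$, by~\eqref{eq:haan} and~\eqref{eq:kar} there is $y_0\ge1$ such that for $y\ge y_0$
\[
\sum_{j\le y}w_je^{j/(8y)}\le W_y+\frac1{4y}\sum_{1\le j\le y}L(j)\le W_{2y}.
\]
Put $y_i=2^{-i}x$, and let $I\ge2$ be maximal with $y_I\ge y_0$. Split $[1,x/4]$ into the blocks $B_i=\,]y_{i+1},y_i]$ for $2\le i<I$ and $B_I=[1,y_I]$. By~\eqref{eq:potter}, $w_j\le C4^iL(x)/x$ for $j\in B_i$.

A tuple with sum $m$ and maximum in $B_i$ is determined by the position of its first maximum and by the other $k-1$ entries. These are at most $y_i$ and have sum at least $x-y_i$. So these tuples have total weight at most
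\[
Ck4^i\frac{L(x)}x\,e^{-(x-y_i)/(8y_i)}\Big(\sum_{j\le y_i}w_je^{j/(8y_i)}\Big)^{k-1}
\le Ck4^ie^{-(2^i-1)/8}\frac{L(x)}xW_{x/2}^{k-1}.
\]
Summing over $i$ proves the lemma.
\end{proof}

We write $R_{n,k}=w_n^{(k)}/(kw_nW_n^{k-1})$.

\begin{lemma}\label{le:upper}
For large $n$ and all $k\ge1$ we have $R_{n,k}\le Ce^{-k\ell_n/2}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:potter}, the tuples with sum $n$ and maximum above $n/4$ have total weight at most
\[
Ckw_n\sum_{s\le n}w_s^{(k-1)}\le Cekw_n\phi(1/n)^{k-1}.
\]
The others have total weight at most $Ckw_nW_{n/2}^{k-1}$ by Lemma~\ref{le:small}. Since $\log2>\gamma>1/2$, \eqref{eq:haan} gives $W_{n/2}\le\phi(1/n)\le W_ne^{-\ell_n/2}$ for large $n$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:llt1}]
By Lemma~\ref{le:upper} it suffices to show that $R_{n,k}\to g(\theta)$ if $k\ell_n\to\theta<\infty$. Differentiating $W(z)^k$ gives $nw_n^{(k)}=k\sum_{j=1}^nL(j)w_{n-j}^{(k-1)}$, that is,
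\begin{equation}\label{eq:sb}
R_{n,k}=\sum_{j=1}^n\frac{L(j)}{L(n)}\,\frac{w_{n-j}^{(k-1)}}{W_n^{k-1}}.
\end{equation}
By~\eqref{eq:haan}, the measure $\nu_n=W_n^{1-k}\sum_mw_m^{(k-1)}\delta_{m/n}$ has Laplace transform
\[
(\phi(s/n)/W_n)^{k-1}\to e^{-\gamma\theta}s^{-\theta}.
\]
Hence $\nu_n([0,y])\to g(\theta)y^\theta$ for $y>0$, and for $0<\delta<1$
\begin{equation}\label{eq:sbtail}
\sum_{\delta n\le j\le n}\frac{L(j)}{L(n)}\,\frac{w_{n-j}^{(k-1)}}{W_n^{k-1}}\to g(\theta)(1-\delta)^\theta.
\end{equation}
For $j<\delta n\le n/2$, Lemma~\ref{le:upper} gives $w_{n-j}^{(k-1)}/W_n^{k-1}\le Ck\ell_n/n$. By~\eqref{eq:kar}, these $j$ contribute at most $C\theta\delta+o(1)$ to~\eqref{eq:sb}. Letting $\delta\to0$ completes the proof.
\end{proof}

For larger $k$ we need a Gaussian approximation. As $\lambda\to0$, assumption~\eqref{eq:w} gives little control over the characteristic function away from the origin. We therefore apply Fourier inversion only to the event that at least two summands are large.

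\begin{lemma}\label{le:gauss}
Consider a sequence of pairs $(k,\lambda)$ satisfying one of the following:
\begin{enumerate}
\item $\lambda\to0$ and $\eta:=k\lambda\mu\to\infty$;
\item $\lambda$ has a limit in $]0,\infty[$ and $k\to\infty$;
\item $\lambda\to\infty$, $w_{a+1}>0$ and $k(\mu-a)\to\infty$.
\end{enumerate}
Then $\lambda\sigma\sqrt k\to\infty$ and, uniformly for integers $m\ge1/\lambda$,
\[
\sigma\sqrt{2\pi k}\;\PP_\lambda(S_k=m)=\exp\Big(-\frac{(m-k\mu)^2}{2k\sigma^2}\Big)+o(1).
\]
\end{lemma}

\begin{proof}
Let $\psi(t)=\EE_\lambda[e^{itX}]$. If $p_j\ge q$ for $M\ge2$ consecutive integers $j$, then for $|t|\le\pi$
\begin{equation}\label{eq:char}
|\psi(t)|\le1-qM+q\Big|\frac{\sin(Mt/2)}{\sin(t/2)}\Big|\le1-cqM\min(1,M^2t^2).
\end{equation}

\emph{Case (1).} Put $x=1/\lambda$ and $\ell=L(x)/\phi(\lambda)$. By~\eqref{eq:mom}, $\eta\sim k\ell$ and $\sigma\sqrt k\sim x\sqrt\eta$. Since $p_j\ge c\ell/x$ on $[x,2x]$, \eqref{eq:char} gives
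\begin{equation}\label{eq:char2}
|\psi(t)|\le1-c\ell\min(1,x^2t^2).
\end{equation}
Call a summand \emph{large} if it exceeds $x/4$. Write $\psi=\psi_1+\psi_2$ with $\psi_2(t)=\sum_{j>x/4}p_je^{itj}$. We have $c\ell\le\psi_2(0)\le C\ell$ and $\max_{j>x/4}p_j\le C\ell/x$. Consequently $|\psi_1|\le1-c\ell$ and, by Parseval's identity, $\int_{-\pi}^\pi|\psi_2|^2\le C\ell^2/x$.

By~\eqref{eq:haan}, $W_{x/2}/\phi(\lambda)\le1-c\ell$. So Lemma~\ref{le:small} shows that, for $m\ge x$, the probability that $S_k=m$ with no large summand is $O(\eta e^{-c\eta}/x)$. The probability that $S_k=m$ with exactly one large summand is at most $Ck(\ell/x)\psi_1(0)^{k-1}$, and so obeys the same bound.

The probability that $S_k=m$ with at least two large summands equals
\[
\frac1{2\pi}\int_{-\pi}^\pi\Delta(t)e^{-itm}\,\mathrm dt,\qquad\Delta=\psi^k-\psi_1^k-k\psi_1^{k-1}\psi_2 .
\]
Taylor's formula along the segment from $\psi_1$ to $\psi$ gives
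\[
|\Delta|\le k^2|\psi_2|^2\max(|\psi_1|,|\psi|)^{k-2}.
\]
By~\eqref{eq:char2}, the range $1/x\le|t|\le\pi$ thus contributes $O(\eta^2e^{-c\eta}/x)$. Moreover $|\Delta-\psi^k|=O(\eta e^{-c\eta})$ for all $t$. Altogether, uniformly for $m\ge x$,
\[
\PP_\lambda(S_k=m)=\frac1{2\pi}\int_{-1/x}^{1/x}\psi(t)^ke^{-itm}\,\mathrm dt+o\Big(\frac1{\sigma\sqrt k}\Big).
\]
Substitute $t=s/(\sigma\sqrt k)$. The Lyapunov ratio $\EE_\lambda|X-\mu|^3/(\sigma^3\sqrt k)$ is $O(\eta^{-1/2})$, so $(e^{-it\mu}\psi(t))^k\to e^{-s^2/2}$. On the range of integration, which exhausts $\mathbb R$, \eqref{eq:char2} gives $|\psi(t)|^k\le e^{-cs^2}$. Dominated convergence proves the claim.

\emph{Cases (2) and (3).} In case (2), the variance is bounded away from zero and the third moment is bounded. In case (3),
\[
\mu-a\sim\sigma^2\sim\EE_\lambda|X-\mu|^3\sim p_{a+1}.
\]
In both cases $k\sigma^2\to\infty$, $\EE_\lambda|X-\mu|^3=O(\sigma^2)$, and two consecutive integers have probability at least $c\sigma^2$. By~\eqref{eq:char}, $|\psi(t)|\le1-c\sigma^2t^2$ on $[-\pi,\pi]$. The same substitution therefore applies directly to the inversion integral over $[-\pi,\pi]$.
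\end{proof}

\begin{proof}[Proof of~\eqref{eq:llt2}]
We may assume that $\lambda$ and $\eta$ converge in $[0,\infty]$.

Suppose that $\eta\to\theta<\infty$. Then $\lambda=(1+\eta)/n\to0$, and~\eqref{eq:mom} gives $\eta\sim k\ell_n$ and $k\sigma^2\sim\eta/\lambda^2$. By~\eqref{eq:haan}, $(\phi(\lambda)/W_n)^k\to e^{-\gamma\theta}(1+\theta)^{-\theta}$. Hence the right side of~\eqref{eq:llt2} is asymptotic to
\[
\frac\eta n\,\frac{(1+\eta)^\eta}{\Gamma(1+\eta)}\,\phi(\lambda)^k\sim g(\theta)kw_nW_n^{k-1},
\]
and~\eqref{eq:llt1} applies.

Suppose that $\eta\to\infty$. If $\lambda\to0$, we are in case (1) of Lemma~\ref{le:gauss}. If $\lambda$ has a limit in $]0,\infty[$, then $k\to\infty$ by~\eqref{eq:saddle}, which is case (2). If $\lambda\to\infty$, then $n/k\to a$. This only occurs under the assumptions $w_{a+1}>0$ and $n-ak\to\infty$, and then $k(\mu-a)=n-ak-1/\lambda\to\infty$, which is case (3). In all cases $n-k\mu=1/\lambda=o(\sigma\sqrt k)$. So~\eqref{eq:tilt} gives
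\begin{equation}\label{eq:gaussw}
w_n^{(k)}\sim\frac{\phi(\lambda)^ke^{1+\eta}}{\sigma\sqrt{2\pi k}},
\end{equation}
which is~\eqref{eq:llt2} by Stirling's formula.
\end{proof}

\subsection{The balls in boxes model}\label{sec:bb}

The next lemma holds for all large $k$, including those not covered by~\eqref{eq:llt2}.

\begin{lemma}\label{le:many}
Suppose that $k\ell_n\to\infty$ and $m/n\to t\in\,]0,1[$. Then there are $\epsilon_n\to0$ with
\[
w_m^{(k)}\le\epsilon_nw_n^{(k)},\qquad k\sum_{(1-t)n\le j\le n}w_jw_{n-j}^{(k-1)}\le\epsilon_nw_n^{(k)}.
\]
\end{lemma}

\begin{proof}
We may assume that either $k=o(n)$, or $k\ge\delta n$ for a fixed $\delta>0$.

Let $k=o(n)$, and take $\lambda,\eta$ from~\eqref{eq:saddle}. Then $\lambda\to0$. Also $\eta\to\infty$, since we saw that $\eta\sim k\ell_n$ when $\eta$ is bounded. By~\eqref{eq:tilt} and Lemma~\ref{le:gauss},
\[
w_m^{(k)}/w_n^{(k)}=O(e^{-\lambda(n-m)})\to0.
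\]
By~\eqref{eq:potter}, $w_j\le C\lambda L(1/\lambda)$ for $j\ge(1-t)n$. Moreover $\sum_{s\le tn}w_s^{(k-1)}\le e^{\lambda tn}\phi(\lambda)^{k-1}$. By~\eqref{eq:mom} and~\eqref{eq:gaussw}, the second expression is therefore $O(\eta^{3/2}e^{-(1-t)\eta})\,w_n^{(k)}$.

Let $k\ge\delta n$. Fix $t<t'<1$ and put $Q=\max_{s\le t'n}w_s^{(k-3)}$. In a tuple of length $k'\in\{k-1,k\}$ and sum $s\le t'n$, at most $k/4$ entries exceed $4/\delta$. By symmetry, the tuples whose first three entries are at most $4/\delta$ carry at least a quarter of $w_s^{(k')}$ when $n$ is large. Deleting the first $k'-k+3$ entries gives
\[
w_s^{(k')}\le CQ\qquad(s\le t'n).
\]
Now choose $s\le t'n$ attaining $Q$, and put $d=n-s$. Consider $k$-tuples with sum $n$ and three marked positions, whose entries are at least $d/4$ and add up to $d$. A tuple admits at most $(4/(1-t'))^3$ such ordered markings. Hence
\[
Cw_n^{(k)}\ge k(k-1)(k-2)\,Q\sum_{\substack{j_1+j_2+j_3=d\\ j_1,j_2,j_3\ge d/4}}w_{j_1}w_{j_2}w_{j_3}\ge c\,\frac{(kL(n))^3}n\,Q.
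\]
The two expressions in the lemma are at most $CQ$ and $CkL(n)Q$. Since $(kL(n))^2/n\to\infty$, both bounds follow.
\end{proof}

\begin{proposition}\label{pro:bb}
\begin{enumerate}
\item If $m/n\to t\in\,]0,1[$, then there are $\epsilon_n\to0$ such that, for large $n$ and all $k\ge1$,
\[
|w_m^{(k)}-t^{k\ell_n-1}w_n^{(k)}|\le\epsilon_nw_n^{(k)}.
\]
\item If $k\ell_n\to\theta\in[0,\infty]$ and $w_n^{(k)}>0$, then $\mathbf K_n\convd\PD(\theta)$ under $\PP_n^{(k)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) we may also assume that $k\ell_n\to\theta\in[0,\infty]$. For $\theta=\infty$ both claims follow from Lemma~\ref{le:many}, because its second expression, divided by $w_n^{(k)}$, is the expected number of components of size at least $(1-t)n$.

Let $\theta<\infty$. Then $k\ell_m\to\theta$ and $w_m/w_n\to1/t$, so (1) follows from~\eqref{eq:llt1} and~\eqref{eq:power}.

For (2), pick a component with probability proportional to its size, and let $J$ be that size. Then $\PP_n^{(k)}(J=j)$ is the $j$th term of~\eqref{eq:sb} divided by $R_{n,k}$. By~\eqref{eq:sbtail},
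\[
\PP_n^{(k)}(J\ge\delta n)\to(1-\delta)^\theta\qquad(0<\delta<1).
\]
This settles $\theta=0$. Let $\theta>0$. Given $J=j$, the other components have law $\PP_{n-j}^{(k-1)}$, and $(k-1)\ell_{n-j}\to\theta$ uniformly for $j/n$ bounded away from $1$. By induction, the rescaled sizes in size-biased order converge to $(B_1,(1-B_1)B_2,\dots)$. The limit has sum $1$, so by Scheff\'e's lemma the convergence holds in $\ell^1$. Ranking is continuous on $\ell^1$, which proves (2).
\end{proof}

\subsection{Classification and the number of components}\label{sec:mix}

\begin{proof}[Proof of Theorems~\ref{te:class} and~\ref{te:num}]
Put $\Theta_n=\ell_nN_n$. We multiply the inequality in Proposition~\ref{pro:bb}(1) by $v_k$ and sum over $k$. This gives
\begin{equation}\label{eq:key}
u_m/u_n=\EE[t^{\Theta_n-1}]+o(1)\qquad\text{whenever }m/n\to t\in\,]0,1[.
\end{equation}
Suppose that $\Theta_n\convd\Theta$ in $[0,\infty]$ along a subsequence. By Proposition~\ref{pro:bb}(2) and Skorokhod's representation theorem, $\mathbf K_n$ converges along that subsequence to a sequence $(P_i)$ with the mixed law $\PD(\Theta)$. In particular, (b) implies (a) and (c). The mixed law determines that of $\Theta$, since
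\begin{equation}\label{eq:ident}
\EE\Big[\sum_iP_i\one_{P_i>1-t}\Big]=\EE[t^\Theta]\qquad(0<t<1).
\end{equation}

Now suppose that $\mathbf K_n$ converges in distribution, or that (c) holds. By~\eqref{eq:ident} and compactness of $[0,\infty]$, or by~\eqref{eq:key}, the limit $f(t)=\lim\EE[t^{\Theta_n}]$ exists for all $0<t<1$. Apply~\eqref{eq:key} to the three ratios in
\[
\frac{u_{m'}}{u_n}=\frac{u_{m'}}{u_m}\,\frac{u_m}{u_n},\qquad m=\lfloor tn\rfloor,\quad m'=\lfloor tm\rfloor .
\]
We obtain $f(t^2)=f(t)^2$. So $t^\Theta$ has variance zero for each subsequential limit $\Theta$, and $\Theta$ equals the constant $\theta$ defined by $f(t)=t^\theta$. This is (b). We have proved the assertions of Theorem~\ref{te:class} that do not involve (d).

Let $\theta<\infty$ and assume (c). For $0<z<1$ we have the identity of series with nonnegative terms
\[
\sum_mmu_mz^m=zW'(z)V'(W(z)).
\]
For $z=e^{-1/x}$, Karamata's theorem shows that the left side is asymptotic to $\Gamma(1+\theta)x^2u_{\lfloor x\rfloor}$. By~\eqref{eq:kar}, $zW'(z)\sim x^2w_{\lfloor x\rfloor}$. Hence
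\[
V'(\phi(1/x))\sim\Gamma(1+\theta)\,u_{\lfloor x\rfloor}/w_{\lfloor x\rfloor}
\]
is finite and varies regularly with index $\theta$. By~\eqref{eq:haan}, $W_n=\phi(1/x_n)$ with $x_n\sim e^\gamma n$. So $V'(W_n)\sim u_n/(g(\theta)w_n)$, which gives (d) and the formula for $u_n$.

Finally, suppose that all $V'(W_n)$ are finite. By~\eqref{eq:power},
\[
V'(W_m)/V'(W_n)=\EE[t^{\ell_nN_n^*}]+o(1)\qquad\text{whenever }m/n\to t\in\,]0,1[.
\]
So (d) is equivalent to $\ell_nN_n^*\convp\theta$. By the definition of $R_{n,k}$,
\begin{equation}\label{eq:star}
u_n=w_nV'(W_n)\,\EE[R_{n,N_n^*}],\qquad\PP(N_n=k)=\frac{R_{n,k}}{\EE[R_{n,N_n^*}]}\,\PP(N_n^*=k).
\end{equation}
Under (d), \eqref{eq:llt1} gives $R_{n,N_n^*}\to g(\theta)>0$ in $L^1$. Hence~\eqref{eq:star} yields the rest of Theorem~\ref{te:num}, and with it (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:gamma}]
Put $A(h)=\sum_kk\bar v_ke^{-hk}$ and $h_n=-\log(1-r_n)\sim r_n$. Then $V'(W_n)=A(h_n)/W_n$. If this is finite, then
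\begin{equation}\label{eq:A}
\PP(N_n^*=k)=\frac{k\bar v_ke^{-h_nk}}{A(h_n)},\qquad\EE[e^{sh_nN_n^*}]=\frac{A((1-s)h_n)}{A(h_n)}\quad(s<1).
\end{equation}

Let $H$ vary regularly with index $\beta$. Then $A(h)\sim\Gamma(1+\beta)H(1/h)$ as $h\to0$. Since $h_n$ varies slowly, (d) holds with $\theta=0$. The last ratio in~\eqref{eq:A} tends to $(1-s)^{-\beta}$, so $r_nN_n^*\convd Z_\beta$. Theorem~\ref{te:num} transfers this limit to $N_n$. It also gives $\PP(N_n=k)\le C\PP(N_n^*=k)$, and hence the uniform integrability needed for (1).

Statement (2) and the second part of (3) follow from Theorem~\ref{te:num} and~\eqref{eq:A}. For the first part of (3), fix $0<y<1$ and let $k_n$ be the largest integer with $H(k_n)\le yH(1/r_n)$. As $H$ is slowly varying and unbounded, $H(k_n)\sim yH(1/r_n)$ and $k_nr_n\to0$. Hence
\[
\PP(N_n^*\le k_n)\sim H(k_n)/A(h_n)\to y .
\]

Conversely, let $r_nN_n\convd Z<\infty$. Since $\ell_n=o(r_n)$, (b) holds with $\theta=0$. So $A$ is finite on $]0,\infty[$ and $h_nN_n^*\convd Z$. By~\eqref{eq:A},
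\[
A((1+s)h_n)/A(h_n)\to\EE[e^{-sZ}]>0\qquad(s\ge0).
\]
As $h_n/h_{n+1}\to1$, \eqref{eq:A} and tightness also give $A(h_n)/A(h_{n+1})\to1$. By monotonicity, $A((1+s)h)/A(h)\to\EE[e^{-sZ}]$ as $h\to0$ through all positive reals. Thus $A$ varies regularly at zero~\cite[Thm.~1.4.1]{BGT}, and $H$ varies regularly by Karamata's theorem.
\end{proof}

\subsection{Condensation and extremal components}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{te:cond}]
By Theorem~\ref{te:class}, both (1) and (2) are equivalent to $\ell_nN_n\convp0$, and they imply (3). If (3) holds, then $\EE[g(\ell_nN_n^*)]\to1$ by~\eqref{eq:star} and~\eqref{eq:llt1}. So $\ell_nN_n^*\convp0$, and Theorem~\ref{te:num} gives (2).

Assume (4). No entry of $\tau(K_1,\dots,K_{N_n})$ exceeds $n/2$, so $\EE[(W_{n/2}/W_n)^{N_n-1}]\to1$. By~\eqref{eq:power} this gives $\ell_nN_n\convp0$.

For the converse we follow~\cite[Sec.~2.2]{BKS}. It suffices to prove the approximation (4) under $\PP_n^{(k)}$ when $k\ell_n\to0$. By~\eqref{eq:kar}, $\tilde X_1+\dots+\tilde X_{k-1}$ has mean $O(k\ell_nn)=o(n)$. With probability tending to one it is therefore at most $\delta_nn$, for some $\delta_n\to0$. Uniformly for $(s_1,\dots,s_{k-1})$ with sum $s\le\delta_nn$, \eqref{eq:llt1} gives
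\[
\PP_n^{(k)}\big(\tau(K_1,\dots,K_k)=(s_1,\dots,s_{k-1})\big)=\frac{kw_{n-s}}{w_n^{(k)}}\prod_iw_{s_i}=(1+o(1))\prod_i\frac{w_{s_i}}{W_n}.
\]
This proves the approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:ext}]
(1) By the preceding proof we may replace the non-maximal components by $\tilde X_1,\dots,\tilde X_{k-1}$. Put $G(j)=1-W_j/W_n=\PP(\tilde X_1>j)$. By the Poisson limit theorem it suffices to show that $k\PP(kG(\tilde X_1)\le y)\to y$ for each $y>0$.

Let $j\le n$ be minimal with $G(j)\le y/k$. Then $j\to\infty$, and
\[
y<k\PP(kG(\tilde X_1)\le y)=kG(j-1)\le y+kw_j/W_n .
\]
If $j>n/2$, then $kw_j/W_n=O(k\ell_n/n)$. If $j\le n/2$, then by~\eqref{eq:haan}
\[
y/k\ge G(j)\ge(W_{2j}-W_j)/W_n\ge cjw_j/W_n .
\]
In both cases $kw_j/W_n\to0$.

(2) As in Lemma~\ref{le:many}, $x=1/\lambda$ and $\eta$ tend to infinity. For $y/x\to\infty$, \eqref{eq:mom} and slow variation give
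\[
k\PP_\lambda(X>y)\sim\eta\,\frac{xL(y)}{yL(x)}\,e^{-y/x}.
\]
By the Potter bounds, $b_n\sim x\log\eta\sim n\log(\eta)/\eta$. Moreover $k\PP_\lambda(X>b_n+sx)\to e^{-s}$ for $s\in\mathbb R$.

Let $B\subset\mathbb R$ be a finite union of bounded intervals. The number of components in $b_n+xB$ has $q$th factorial moment
\[
k(k-1)\cdots(k-q+1)\sum_{j_1,\dots,j_q\in b_n+xB}p_{j_1}\cdots p_{j_q}\,\frac{\PP_\lambda(S_{k-q}=n-j_1-\dots-j_q)}{\PP_\lambda(S_k=n)}.
\]
Here $j_1+\dots+j_q=O(x\log\eta)$ and $\mu=o(x)$, whereas $\sigma\sqrt k\sim x\sqrt\eta$. By Lemma~\ref{le:gauss} the ratio tends to $1$ uniformly, so the moment tends to $(\int_Be^{-y}\,\mathrm dy)^q$. The means and the void probabilities thus converge to those of the Poisson process. Kallenberg's criterion~\cite[Prop.~3.22]{Resnick} gives convergence on $\mathbb R$.

For $q=1$ and $j_1\le n/2$ the ratio is at most $1+o(1)$ by Lemma~\ref{le:gauss}. Components larger than $n/2$ have expected number $o(1)$ by Lemma~\ref{le:many}. So the expected number of components above $b_n+sx$ is at most $e^{-s}+o(1)$, and the convergence extends to $]-\infty,\infty]$.
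\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:cox}]
We have
\[
\frac{r_j}{r_n}=1+\frac{1-r_n}{r_nk}\cdot k\Big(1-\frac{W_j}{W_n}\Big).
\]
If $r_nk\to z\in\,]0,\infty[$, then $k\to\infty$ and $k\ell_n\to0$. By Theorem~\ref{te:ext}(1), under $\PP_n^{(k)}$ the points converge to a Poisson process on $[1,\infty[$ with intensity $z\,\mathrm dy$. Since $r_nN_n\convd Z_\beta>0$, the claim follows by mixing over $k$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Rewarded walks in the cube}

Consider the paths from $(n,n,n)$ to the origin in which each step lowers one coordinate by one. Cutting a path at its visits to the diagonal $x=y=z$ splits it into excursions, and an excursion with $3j$ steps has size $j$. Let $27^jw_j$ be the number of excursions of size $j$. By~\cite[Sec.~3.1]{BKS},
\[
W(1)=1,\qquad w_n\sim\frac{\kappa}{n\log^2n},\qquad\kappa=\frac{2\pi}{\sqrt3}.
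\]
The uniform path, which has a giant excursion, corresponds to $v_k=1$. We now draw a path with probability proportional to $\exp(ck^b)$, where $k$ is its number of excursions.

\begin{corollary}
Let $c>0$, $0<b<1$ and $v_k=\exp(ck^b)$. Then $\mathbf K_n\convd\PD(\theta)$ with
\[
\theta=\begin{cases}0,&b<1/2,\\ \sqrt3\,c^2/(8\pi),&b=1/2,\\ \infty,&b>1/2.\end{cases}
\]
For $b\le1/2$ we have $N_n/(\log n)^{1/(1-b)}\convp(cb/\kappa)^{1/(1-b)}$.
\end{corollary}

\begin{proof}
Here $h_n=-\log W_n\sim\kappa/\log n$ and $\ell_n\sim\kappa/\log^2n$. The probability $\PP(N_n^*=k)$ is proportional to $k\exp(ck^b-h_nk)$. With $k_n=(cb/h_n)^{1/(1-b)}$ and $k=yk_n$, the exponent equals $ck_n^b(y^b-by)$. This is strictly concave in $y$ and maximal at $y=1$, so Laplace's method gives $N_n^*/k_n\convp1$. Now $\ell_nk_n$ tends to $0$ for $b<1/2$, and to $c^2/(4\kappa)$ for $b=1/2$. In these cases Theorems~\ref{te:class} and~\ref{te:num} apply.

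Let $b>1/2$ and $T>0$. Choose $c'$ with $c'^2/(4\kappa)>T$, and put $v_k'=\exp(c'\sqrt k)$. For the weights $(v_k')$, the odds of the event $\ell_nN_n\le T$ tend to zero. The ratio $v_k/v_k'$ is eventually increasing and unbounded. So for large $n$ these odds only decrease when we pass to $(v_k)$. Hence $\ell_nN_n\convp\infty$.
\end{proof}

\subsection{Assemblies and Stirling numbers}

For $v_k=1/k!$ we have $V'(W_n)=e^{W_n}$. By~\eqref{eq:haan}, condition (d) holds if and only if $nw_n\to\theta$. For $\theta>0$ this recovers the Poisson--Dirichlet limit of logarithmic assemblies~\cite{ABT}, and shows that under~\eqref{eq:w} the logarithmic condition is necessary for it. For $w_0=0$ and $w_n=1/n$, the numbers $n!\,w_n^{(k)}/k!$ are the unsigned Stirling numbers of the first kind. Formula~\eqref{eq:llt2} gives their asymptotics whenever $n-k\to\infty$.

\subsection{Outlook}

Two questions are not addressed here. First, \eqref{eq:llt2} leaves out the boundary range in which $n-ak$ stays bounded and, if $w_{a+1}=0$, the range $n/k\to a$. There the arithmetic of the first few weights matters; Theorem~\ref{te:class} is not affected. Second, \eqref{eq:w} is necessary for our results to hold for all $(v_k)$ simultaneously, but for a fixed regular sequence $(v_k)$ we do not know the weakest assumption on $(w_n)$ that yields the Gamma limit.

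\end{document}
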